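\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hn}{\lfloor n/2\rfloor}

\title{Sharp zero counts for fewnomial systems with standard Gaussian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle B\"urgisser's square-root conjecture on the expected number of positive zeros of random fewnomial systems. Take $n$ equations in $n$ variables, each with at most $t$ monomials and with independent standard Gaussian coefficients. When the equations share their monomials, the largest possible expectation has order $t^{n/2}$ for odd $n$ and $t^{n/2}\log t$ for even $n$. When they need not, and the sum of their Newton polytopes has at most $2^n$ vertices, it has order $t^{n/2}(\log t)^{\hn}$. The conjecture therefore fails for every $n\ge2$, and its unmixed case holds exactly when $n$ is odd. Earlier upper bounds had order $t^n$.
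\end{abstract}

\section{Introduction}

A fewnomial system consists of $n$ equations
\[
\sum_{a\in A_i} g_{i,a}\,x_1^{a_1}\cdots x_n^{a_n}=0,\qquad 1\le i\le n,
\]
in $x\in(0,\infty)^n$. The \emph{supports} $A_i\subset\R^n$ are finite and nonempty, with sizes $t_i$ that may be far smaller than the degrees. By Khovanskii's theorem, the number of nondegenerate zeros is bounded in terms of $n$ and the sizes alone \cite{Kho,BS}. We take the coefficients $g_{i,a}$ to be independent standard Gaussians, and write $E(A_1,\dots,A_n)$ for the expected number of nondegenerate zeros. The system is \emph{unmixed} when all supports are equal.

A system whose $i$th equation involves only $x_i$ can have $\prod_i(t_i-1)$ zeros, but random coefficients should produce far fewer. For dense systems with orthogonally invariant Gaussian coefficients of Kostlan type, the expected number of real zeros is the square root of the B\'ezout number \cite{SS}. For one fewnomial with $t$ terms, Jindal, Pandey, Shukla and Zisopoulos \cite{JPSZ} show that the largest expectation has order $\sqrt t$. B\"urgisser \cite[Conjecture 1]{Bur} conjectured the same behaviour in every dimension. With $V_0$ the number of vertices of $\operatorname{conv}A_1+\dots+\operatorname{conv}A_n$, the conjecture asks for a function $\kappa$ such that
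\begin{equation}\label{eq:conj}
E(A_1,\dots,A_n)\le\kappa(n,V_0)\sqrt{t_1\cdots t_n},
\end{equation}
and in particular for the bound $\kappa(n,V_0)\,t^{n/2}$ on unmixed systems with $t$ monomials.

For $n\ge2$, the available bounds have twice the conjectured exponent. B\"urgisser, Erg\"ur and Tonelli-Cueto \cite{BET} prove $2^{1-n}\binom tn$ for unmixed systems, and B\"urgisser \cite{Bur} proves $(2\pi)^{-n/2}V_0\prod_i(t_i-1)$ in general. Erg\"ur, Telek and Tonelli-Cueto \cite{ETT} lower the last constant to $4^{-n}$, and prove $4^{-n}\prod_it_i(t_i-1)$ for arbitrary variances. From below, systems with separated variables reach order $\sqrt{t_1\cdots t_n}$, while the unmixed product supports studied in \cite{Bur} reach only order $\sqrt t$.

We determine the extremal order in both settings. The conjectured exponent is correct, but logarithmic factors appear, and in the unmixed case they depend on the parity of $n$. The letters $C$ and $c$ always stand for positive constants depending only on $n$, whose values are not fixed.

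\begin{theorem}[Simplified version of the results of Section~\ref{sec:exp}]\label{thm:simple}
Let $n\ge1$ and $t\ge10n$. Up to factors depending only on $n$,
\[
\sup_{|A|\le t}E(A,\dots,A)\asymp
\begin{cases}t^{n/2}&n\text{ odd},\\ t^{n/2}\log t&n\text{ even},\end{cases}
\qquad
\sup_{\substack{|A_i|\le t\\ V_0\le2^n}}E(A_1,\dots,A_n)\asymp t^{n/2}(\log t)^{\hn}.
\]
The conjecture \eqref{eq:conj} is false for every $n\ge2$. For unmixed systems it is false when $n$ is even, and true when $n$ is odd, with $\kappa$ independent of $V_0$.
\end{theorem}

The appendix assembles this statement from the full results. These also show that, for arbitrary sizes and arbitrary $V_0$, the bound \eqref{eq:conj} holds up to a power of $\log\max_it_i$, with $\kappa$ linear in $V_0$.

Our method resembles the work of Scott, Plan and Y\i lmaz \cite{SPY} on compressed sensing with generative priors. They compare a smooth activation with a piecewise-linear one through the ratio of their increments, on a window set by a saturation level. A Gaussian estimate for the smooth network then follows from a count in a hyperplane arrangement. In logarithmic coordinates, the normalized vector of monomials is a one-layer network with an exponential activation, and the expected number of zeros depends only on its increments. We bound these increments by those of a piecewise-linear layer.

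In \cite{SPY} the count enters through its logarithm, whereas we need its exact order (Section~\ref{sec:pl}). The $k$th largest monomial has normalized size at most $k^{-1/2}$, so a vertex of the arrangement formed by $n$ such monomials carries weight $k^{-n/2}$. By the bound of Clarkson and Shor \cite{CS}, there are at most $Ct^{\hn}k^{\lceil n/2\rceil}$ such vertices. For even $n$ every dyadic scale of $k$ can contribute equally, and for odd $n$ the largest scale dominates. This explains the parity. Vertices that mix several scales need a coloured form of the upper bound theorem for polytopes, which we derive from the hard Lefschetz theorem.

The main obstacle is that zeros can lie anywhere, so no saturation level can be fixed beforehand. A window wide enough for all relevant monomials has length of order $\log t$, and using it would lose a factor $(\log t)^n$. We let the window depend on the point instead. Where a wide window is needed, either the monomials involved are negligible, or many of them move together under dilation. In the second case Cramer's rule gives a gain that pays for the window (Section~\ref{sec:exp}).

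\section{Complexity of piecewise-linear layers}\label{sec:pl}

Each equation of the system will contribute its own family of half-spaces. We count the points at which one boundary from each family meets.

\begin{definition}
A \emph{coloured arrangement} consists of finite indexed families $\mathcal H_1,\dots,\mathcal H_n$ of closed half-spaces of $\R^n$, with repetitions allowed. A \emph{vertex} is a tuple in $\mathcal H_1\times\dots\times\mathcal H_n$ whose boundaries meet in a single point $z$. Its \emph{level} in colour $i$ is the number of members of $\mathcal H_i$ whose interior does not contain $z$. Every level is at least $1$.
\end{definition}

We use the hard Lefschetz theorem in the form given by Stanley \cite{Sta}. Let $\Sigma$ be the boundary complex of a simplicial $d$-polytope. Its face ring $\R[\Sigma]$ has one variable for each vertex, and a basis consisting of the monomials supported on faces. The theorem provides linear forms $\theta_1,\dots,\theta_{d+1}$ such that, in $\R[\Sigma]/(\theta_1,\dots,\theta_d)$, multiplication by $\theta_{d+1}^{\,d-2j}$ is a bijection from degree $j$ to degree $d-j$ for each $j\le d/2$. The following consequence is the polytopal case of the Gr\"unbaum--Kalai--Sarkaria inequality, with a weaker constant. Its derivation from the Lefschetz property goes back to Kalai \cite{Kal}; see also \cite{Adi}.

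\begin{lemma}\label{lem:kalai}
Let $\Sigma$ be the boundary complex of a simplicial $(2j+1)$-polytope, $j\ge0$. Let $\mathcal F$ be a family of faces with $j+1$ elements, and let $\partial\mathcal F$ be the family of their $j$-element subsets. Then $|\mathcal F|\le(2j+2)|\partial\mathcal F|$.
\end{lemma}

\begin{proof}
Apply the hard Lefschetz theorem with $d=2j+1$. It shows that the degree $j+1$ part of $\R[\Sigma]$ is spanned by the products $\theta_i\mu$, where $i\le2j+2$ and $\mu$ is a monomial of degree $j$. Reading off the coefficients of the squarefree monomials indexed by $\mathcal F$ maps this part onto $\R^{\mathcal F}$. This map sends $\theta_i\mu$ to zero unless $\mu$ is the squarefree monomial of a member of $\partial\mathcal F$. So $(2j+2)|\partial\mathcal F|$ vectors span $\R^{\mathcal F}$.
\end{proof}

Write $[m]:=\{1,\dots,m\}$. Let $\mathcal I$ be the family of sets $I\subseteq[n]$ with $\hn$ elements whose $i$th smallest element is at least $2i$ for every $i$.

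\begin{lemma}\label{lem:colour}
A coloured arrangement has at most $C\sum_{I\in\mathcal I}\prod_{i\in I}|\mathcal H_i|$ vertices whose levels all equal $1$.
\end{lemma}

\begin{proof}
Suppose there is such a vertex. Each of them lies on its own $n$ boundaries and in the interior of all other half-spaces, and this persists under small perturbations. Add $n+1$ uncoloured half-spaces forming a simplex with all these points in its interior, and perturb everything into general position. The intersection of the half-spaces is then a simple $n$-polytope. Let $\Sigma$ be the boundary complex of its polar, whose vertices inherit the colours. For $I\subseteq[n]$, let $f(I)$ count the faces of \emph{type} $I$, meaning those with one vertex of each colour in $I$ and no other vertex. It suffices to bound $f([n])$.

We delete colours one at a time. Start from $I=[n]$. At step $j=0,1,\dots,\lceil n/2\rceil-1$ we will delete one element of $[2j+1]$ from $I$. Just before step $j$, the set $I$ therefore contains $\{2j+2,\dots,n\}$, and $I':=I\cap[2j+1]$ has $j+1$ elements. The link of a face of type $\{2j+2,\dots,n\}$ is the boundary complex of a simplicial $(2j+1)$-polytope. Apply Lemma~\ref{lem:kalai} to the faces of type $I'$ in each such link, and sum over the links:
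\[
f(I)\le(2j+2)\sum_{i\in I'}f(I\setminus\{i\}).
\]
We delete the colour $i$ with the largest term.

The final set $I$ satisfies $f([n])\le Cf(I)\le C\prod_{i\in I}|\mathcal H_i|$ and has $\hn$ elements. For $i\le\hn$, at least $i$ elements of $[2i-1]$ were deleted, so at most $i-1$ remain. Hence $I\in\mathcal I$.
\end{proof}

The sampling argument of Clarkson and Shor \cite{CS} extends the count to higher levels.

\begin{proposition}\label{prop:levels}
Let $|\mathcal H_i|\le t_i$ and $k_i\ge1$. Let $r_1\ge\dots\ge r_n$ be the numbers $t_i/k_i$ in decreasing order. The number of vertices with level at most $k_i$ in each colour $i$ is at most
\[
C\,k_1\cdots k_n\;r_2r_4\cdots r_{2\hn}.
\]
\end{proposition}

\begin{proof}
Relabel the colours so that $r_i=t_i/k_i$. Keep each member of $\mathcal H_i$ independently with probability $1/(2k_i)$. A vertex as in the statement becomes a vertex of the sample with all levels $1$ with probability at least
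\[
\prod_i\frac1{2k_i}\Big(1-\frac{k_i-1}{2k_i}\Big)\ge\prod_i\frac1{4k_i}.
\]
By Lemma~\ref{lem:colour} and independence, the expected number of such vertices in the sample is at most $C\sum_{I\in\mathcal I}\prod_{i\in I}r_i\le Cr_2r_4\cdots r_{2\hn}$.
\end{proof}

We now introduce the piecewise-linear maps that will replace the exponential.

\begin{definition}
For a \emph{saturation level} $U\ge1$, put
\[
\phi_U(s):=e^{-\lfloor\max(|s|-U,0)\rfloor},\qquad \bar\sigma_U(s):=\int_0^s\phi_U.
\]
The activation $\bar\sigma_U$ is piecewise linear, has slope $1$ on the window $[-U,U]$, and has total variation $\int_\R\phi_U\le6U$.

A \emph{layer} is a triple $L=(S,j,\beta)$, with an integer $j\ge0$, a set $S\subset\R^n$ of at most $2^j$ points, and a bias $\beta\in\R$. It represents the map $z\mapsto\big(2^{-j/2}\bar\sigma_U(\ip az-\beta)\big)_{a\in S}$. The \emph{total Jacobian} of layers $L_i=(S_i,j_i,\beta_i)$ at $z$ is
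\[
J_U(L_1,\dots,L_n;z):=\sum_{a_1\in S_1,\dots,a_n\in S_n}|\det(a_1,\dots,a_n)|\prod_{i=1}^n2^{-j_i/2}\phi_U(\ip{a_i}z-\beta_i).
\]
\end{definition}

\begin{definition}
Let $A\subset\R^n$ be finite. A point $z$ is \emph{generic} if the numbers $\ip az$, $a\in A$, are distinct. The \emph{rank} of $a$ is then its position in increasing order of $\ip az$, starting from $1$. For $j\ge0$, the \emph{block} $B_j(A,z)$ consists of the points with rank in $[2^j,2^{j+1})$.
\end{definition}

Almost every $z$ is generic, and from now on we consider only such points. Translating $A$ does not change ranks. If $j\ge1$ and $B_j$ is nonempty, then $B_{j-1}$ has exactly $2^{j-1}$ points.

\begin{proposition}\label{prop:jac}
Let $|A_i|\le t_i\le t$ with $t\ge2$, and let $\beta\in\R^n$ and $U\ge1$. For $j\in\mathbb Z_{\ge0}^n$, put
\[
M(j):=\int_{\R^n}J_U\big((B_{j_i}(A_i,z),j_i,\beta_i)_{i\in[n]};z\big)\,dz.
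\]
Then
\[
M(j)\le CU^n\sqrt{t_1\cdots t_n},\qquad \sum_jM(j)\le CU^n\sqrt{t_1\cdots t_n}\,(\log t)^{\hn}.
\]
\end{proposition}

\begin{proof}
By rounding up, we may assume that $t$ and the $t_i$ are powers of two. We may also assume $2^{j_i}\le t_i$, since otherwise a block is empty. For each linearly independent tuple $(a_1,\dots,a_n)$, change variables to $s_i=\ip{a_i}z$. The determinant cancels, and
\[
M(j)=\int_{\R^n}N(s)\prod_i2^{-j_i/2}\phi_U(s_i-\beta_i)\,ds.
\]
Here $N(s)$ counts the independent tuples for which the solution $z$ of $\ip{a_i}z=s_i$, $i\in[n]$, is generic and has $a_i\in B_{j_i}(A_i,z)$ for all $i$.

Let $\mathcal H_i$ consist of the half-spaces $\{z:\ip az\ge s_i\}$, $a\in A_i\setminus\{0\}$. A tuple counted by $N(s)$ is a vertex of this arrangement. Its level in colour $i$ is at most the rank of $a_i$, which is less than $2^{j_i+1}$. Let $2^{e_1}\ge\dots\ge2^{e_n}\ge1$ be the numbers $t_i2^{-j_i}$ in decreasing order. Proposition~\ref{prop:levels} gives
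\[
M(j)\le CU^n\,2^{(j_1+\dots+j_n)/2}\,2^{e_2+e_4+\cdots}
=CU^n\sqrt{t_1\cdots t_n}\;2^{-(e_1-e_2+e_3-e_4+\cdots)/2}.
\]
The alternating sum is nonnegative, which proves the first bound.

For the second, each sequence $(e_i)$ arises from at most $n!$ vectors $j$. Each of $e_2,e_4,\dots$ takes at most $1+\log_2t$ values. Once these are fixed, the sums over $e_1-e_2,e_3-e_4,\dots$, and over $e_n$ if $n$ is odd, are convergent geometric series.
\end{proof}

For unmixed systems we will move the origin to a point of the support that varies with $z$. To localize this choice we use Matou\v sek's shallow cutting lemma \cite{Mat}. Given $t$ nonvertical hyperplanes in general position in $\R^n$, $n\ge2$, and $1\le k\le t$, it covers the points lying above at most $k$ of them by at most $C(t/k)^{\hn}$ simplices, possibly unbounded. The interior of each simplex meets at most $k$ of the hyperplanes. We need its standard dual form.

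\begin{lemma}\label{lem:cover}
Let $|A|=t$ and $k\in[t]$. There is a family of at most $C(t/k)^{\hn}$ subsets of $A$, each of size at most $2k$, such that for every generic $z$ one of them contains all points of rank at most $k$.
\end{lemma}

\begin{proof}
For $n=1$ two sets suffice. Let $n\ge2$. There are finitely many sets to cover, and each arises from some $z$ with $z_n\ne0$. Each still arises after a small perturbation of $A$, so we may assume general position. By symmetry it suffices to treat $z=(x,1)$ with $x\in\R^{n-1}$.

Apply the shallow cutting lemma to the graphs of $x\mapsto\ip a{(x,1)}$, $a\in A$. For each set to be covered, there is a nonempty open set of points lying above exactly its $k$ graphs. One of these points is interior to a simplex. Assign to that simplex all $a$ whose graph passes below some point of its interior. At most $k$ such graphs meet the interior, and at most $k$ pass below all of it.
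\end{proof}

\begin{proposition}\label{prop:anchor}
Let $|A|=t$, let $1\le K\le\log_2t$ be an integer, and let $j\in\{0,\dots,K\}^n$, $\beta\in\R^n$ and $U\ge1$. Then
\[
\int_{\R^n}2^{1-K}\sum_{b\in B_{K-1}(A,z)}J_U\big((B_{j_i}(A,z)-b,j_i,\beta_i)_{i\in[n]};z\big)\,dz
\le CU^n\Big(\frac t{2^K}\Big)^{\hn}2^{Kn/2}.
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:cover} with $k=\min(t,2^{K+1})$. For each $z$, some set $A'$ of the family has the same blocks $B_0,\dots,B_K$ as $A$. The integrand is therefore at most
\[
2^{1-K}\sum_{A'}\sum_{b\in A'}J_U\big((B_{j_i}(A'-b,z),j_i,\beta_i)_{i\in[n]};z\big).
\]
As $|A'|\le2^{K+2}$, each total Jacobian here has integral at most $CU^n2^{Kn/2}$ by Proposition~\ref{prop:jac}. There are at most $C(t/2^K)^{\hn}2^{K+2}$ of them.
\end{proof}

\section{Exponential activation}\label{sec:exp}

We return to the random system and substitute $x_l=e^{-z_l}$. For a support $A$ and a point $z\in\R^n$, put
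\[
Z:=\sum_{a\in A}e^{-2\ip az},\qquad p(a):=\frac{e^{-2\ip az}}Z,\qquad \mu:=\sum_{a\in A}p(a)\,a,\qquad
\Gamma:=\sum_{a\in A}p(a)(a-\mu)(a-\mu)^{\mathsf T}.
\]
A subscript $i$ indicates the support $A_i$. The normalized vector of monomials has coordinates $\sqrt{p(a)}$, with gradients $-\sqrt{p(a)}\,(a-\mu)$. The Rice formula \cite[Theorem 2.1]{ETT}, see also \cite{AW,EK}, therefore reads
\begin{equation}\label{eq:rice}
E(A_1,\dots,A_n)=(2\pi)^{-n/2}\int_{\R^n}\rho(z)\,dz,\qquad \rho(z):=\E|\det(X_1,\dots,X_n)|,
\end{equation}
with independent $X_i\sim N(0,\Gamma_i)$.

As in \cite{BET,Bur,ETT}, we expand the density in minors. The vector $Y_i:=\sum_ag_{i,a}\sqrt{p_i(a)}\,a$ has covariance $\Gamma_i+\mu_i\mu_i^{\mathsf T}$, so it is distributed as $X_i$ plus an independent centred vector. Multilinearity and Jensen's inequality give $\rho^2\le\E\det(Y_1,\dots,Y_n)^2$, that is,
\begin{equation}\label{eq:mixed}
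\rho(z)^2\le\sum_{a_1\in A_1,\dots,a_n\in A_n}\det(a_1,\dots,a_n)^2\prod_ip_i(a_i).
\end{equation}
For unmixed systems, $\rho$ is a constant multiple of $\sqrt{\det\Gamma}$. Let $[a_0,\dots,a_n]$ be the determinant with columns $(1,a_0),\dots,(1,a_n)$. The matrix $\sum_ap(a)(1,a)(1,a)^{\mathsf T}$ has determinant $\det\Gamma$, so the Cauchy--Binet formula gives
\begin{equation}\label{eq:unmixed}
\rho(z)^2=c\sum_{\{a_0,\dots,a_n\}\subseteq A}[a_0,\dots,a_n]^2\prod_{i=0}^np(a_i).
\end{equation}

\subsection{Approximating the exponential}

We treat one block at a time. For a nonempty block $B_j=B_j(A,z)$ and $a\in B_j$, define
\[
\tau_j:=\min_{a'\in B_j}\ip{a'}z,\qquad q_j:=\frac{2^je^{-2\tau_j}}Z,\qquad \omega(a):=2^{-j/2}e^{-(\ip az-\tau_j)}.
\]
Then $p(a)=q_j\,\omega(a)^2$ and $\sum_{a\in B_j}\omega(a)^2\le1$. Also $q_j\le1$, because each of the first $2^j$ points contributes at least $e^{-2\tau_j}$ to $Z$.

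The next lemma replaces the exponentials $\omega$ by piecewise-linear layers. Its second part supplies the gain that pays for wide windows.

\begin{lemma}\label{lem:transfer}
Fix $z$, $U\ge1$, and layers $L_i=(S_i,j_i,\beta_i)$, $i\in[n]$, with $S_i\ne\emptyset$. Put $m_i:=\min_{a\in S_i}\ip az$ and $\omega_i(a):=2^{-j_i/2}e^{-(\ip az-m_i)}$, and let
\[
D:=\Big(\sum_{a_1\in S_1,\dots,a_n\in S_n}\det(a_1,\dots,a_n)^2\prod_i\omega_i(a_i)^2\Big)^{1/2}.
\]
Suppose that $|m_i-\beta_i|\le U$ for all $i$.
\begin{enumerate}
\item[(a)] We have $D\le J_U(L_1,\dots,L_n;z)$.
\item[(b)] Let $L'=(S',j',\beta')$ be a layer with $|S'|=2^{j'}$. Suppose that $|\ip{a'}z-\beta'|\le U$ and $|\ip{a'}z|\ge\eta>0$ for all $a'\in S'$. Then
\[
D\le\frac{2^{-j'/2}}\eta\sum_{l=1}^n(1+|m_l|)\,J_U(L_1,\dots,L_{l-1},L',L_{l+1},\dots,L_n;z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\ge m_i$ we have $|s-\beta_i|-U\le s-m_i$, and hence
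\begin{equation}\label{eq:slope}
e^{-(s-m_i)}\le\phi_U(s-\beta_i).
\end{equation}
In other words, on $[m_i,\infty)$ each increment of the exponential is, in absolute value, at most the corresponding increment of $\bar\sigma_U(\cdot-\beta_i)$. Part (a) follows, since the $\ell_2$ norm is at most the $\ell_1$ norm.

For (b), fix $a'\in S'$. Let $d_l$ be the determinant of $(a_1,\dots,a_n)$ with $a_l$ replaced by $a'$. Cramer's rule states that $\det(a_1,\dots,a_n)\,a'=\sum_ld_l\,a_l$. Taking the inner product with $z$ gives
\[
|\det(a_1,\dots,a_n)|\le\frac1\eta\sum_l|\ip{a_l}z|\,|d_l|.
\]
As $d_l$ does not depend on $a_l$, Minkowski's inequality yields
\[
D\le\frac1\eta\sum_l\Big(\sum_{a\in S_l}\omega_l(a)^2\ip az^2\Big)^{1/2}\sum_{(a_i)_{i\ne l}}|d_l|\prod_{i\ne l}\omega_i(a_i).
\]
Since $|S_l|\le2^{j_l}$, the square root is at most $\sup_{u\ge0}e^{-u}(|m_l|+u)\le1+|m_l|$. Now use \eqref{eq:slope} and average over $a'\in S'$. Each $a'$ receives the weight $2^{-j'}=2^{-j'/2}\cdot2^{-j'/2}\phi_U(\ip{a'}z-\beta')$, which gives the claim.
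\end{proof}

\subsection{Zeros of Gaussian systems}

\begin{theorem}\label{thm:unmixed}
Let $A\subset\R^n$ have $t\ge2$ points. Then $E(A,\dots,A)\le Ct^{n/2}$ if $n$ is odd, and $E(A,\dots,A)\le Ct^{n/2}\log t$ if $n$ is even.
\end{theorem}

\begin{proof}
We first split the density by blocks. In each term of \eqref{eq:unmixed}, let $a_0$ be the point of largest rank. It lies in a block $B_K$ with $1\le K\le\log_2t$. With $j_0:=K$, we obtain
\begin{equation}\label{eq:split}
\rho(z)\le C\sum_K\ \sum_{j\in\{0,\dots,K\}^n}R_{K,j}(z),
\end{equation}
where
\[
R_{K,j}:=\prod_{i=0}^n\sqrt{q_{j_i}}\ \Big(\sum_{a_0\in B_{j_0},\dots,a_n\in B_{j_n}}[a_0,\dots,a_n]^2\prod_{i=0}^n\omega(a_i)^2\Big)^{1/2}.
\]
Fix $K$ and $j$. Let $\delta:=\max_i\min(j_i,K-j_i)$, and let $h$ be a value $j_i$ attaining this maximum. Neither depends on $z$.

Next we choose the window and the origin. Given $z$, let $U$ be the least integer $U\ge1$ such that $q_{j_i}\ge e^{-U}$ for all $0\le i\le n$. Then $\prod_i\sqrt{q_{j_i}}\le e^{-(U-1)/2}$. Let $b\in B_{K-1}$. Translating all points by $-b$ and expanding along the first row gives
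\[
|[a_0,\dots,a_n]|\le\sum_{\nu=0}^n\big|\det\big((a_i-b)_{i\ne\nu}\big)\big|.
\]
Put $\gamma_k:=\frac12(k-K)\log2$ and $L_i:=(B_{j_i}-b,\,j_i,\,\gamma_{j_i})$. Let $D_\nu$ be the quantity $D$ of Lemma~\ref{lem:transfer} for the layers $(L_i)_{i\ne\nu}$. By Minkowski's inequality, and because $\omega^2$ sums to at most $1$ on each block,
\begin{equation}\label{eq:R}
R_{K,j}(z)\le e^{-(U-1)/2}\sum_{\nu=0}^nD_\nu.
\end{equation}

We check the hypotheses of the lemma. Let $k$ be one of $j_0,\dots,j_n$. Let $a$ be the point of rank $2^k$, or any point of $B_{k-1}$ if $k\ge1$. Since $p(a)$ is at most the reciprocal of the rank of $a$, we have $2^kp(a)\in[q_k,2]\subseteq[e^{-U},2]$. In particular $2^Kp(b)\in[e^{-U},2]$. Therefore
\begin{equation}\label{eq:window}
|\ip{a-b}z-\gamma_k|=\frac12\Big|\log\frac{2^Kp(b)}{2^kp(a)}\Big|\le\frac{U+\log2}2\le U.
\end{equation}
So the lemma applies to every $D_\nu$.

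If $\delta<6U$, we use part (a), together with $e^{-U/4}\le e^{-\delta/24}$.

If $\delta\ge6U$, then $h\ge\delta\ge6$ and $K-h\ge6U$. We use part (b) with $L':=(B_{h-1}-b,\,h-1,\,\gamma_h)$. Since $|\gamma_h|\ge(K-h)/3$, the bound \eqref{eq:window} allows $\eta=(K-h)/6$. It also gives $1+|m_l|\le1+K/2+U\le K$. The coefficient of each total Jacobian in (b) is then at most
\[
2^{-(h-1)/2}\,\frac{6K}{K-h}\le6(1+h)\,2^{-(h-1)/2}\le Ce^{-\delta/24}.
\]

In both cases, \eqref{eq:R} bounds $R_{K,j}(z)$ by $Ce^{-U/4-\delta/24}$ times a sum of total Jacobians $J_U$ of blocks translated by $-b$. Their block indices, which are at most $K$, and their biases come from a list of at most $(n+1)^2$ choices depending only on $K$ and $j$. Average over $b\in B_{K-1}$, and then sum over all integers $U\ge1$ to remove the dependence of $U$ on $z$. Proposition~\ref{prop:anchor} gives
\[
\int R_{K,j}\le C\sum_{U\ge1}U^ne^{-U/4-\delta/24}\Big(\frac t{2^K}\Big)^{\hn}2^{Kn/2}
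\le Ce^{-\delta/24}\Big(\frac t{2^K}\Big)^{\hn}2^{Kn/2}.
\]

Finally, for each $K$, at most $(2\delta+2)^n$ vectors $j$ have a given value of $\delta$, so the sum of $e^{-\delta/24}$ over $j$ is at most $C$. By \eqref{eq:rice} and \eqref{eq:split},
\[
E(A,\dots,A)\le Ct^{\hn}\sum_{1\le K\le\log_2t}2^{K(n/2-\hn)}.
\]
The last sum is at most $\log_2t$ for even $n$, and at most $C\sqrt t$ for odd $n$.
\end{proof}

\begin{remark}
The integral $\int\sqrt{\det\Gamma}\,dz$ is, up to a constant, the Fisher--Rao volume of the exponential family $z\mapsto p$. So the theorem also bounds this volume for every $n$-dimensional exponential family of this form on $t$ outcomes.
\end{remark}

When the supports differ, we place the origin at a vertex of the Minkowski sum, following \cite{Bur}.

\begin{theorem}\label{thm:mixed}
Let $|A_i|=t_i\le t$ with $t\ge2$. Then
\begin{align}
E(A_1,\dots,A_n)&\le CV_0\,t^{n/2}(\log t)^{\hn},\label{eq:m1}\\
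E(A_1,\dots,A_n)&\le CV_0\sqrt{t_1\cdots t_n}\,(\log t)^{n+\hn}.\label{eq:m2}
\end{align}
\end{theorem}

\begin{proof}
Let $P:=\sum_i\operatorname{conv}A_i$. For a vertex $v$ of $P$, let $\Omega$ be the cone of those $z$ for which $v$ minimizes $\ip\cdot z$ on $P$. These $V_0$ cones cover $\R^n$, so it suffices to bound $\int_\Omega\rho$. Write $v=\sum_iv_i$ with $v_i\in A_i$, and translate each $A_i$ by $-v_i$, which does not change $\rho$. Now $0\in A_i\subseteq P$, so $\ip az\ge0$ for all $a\in A_i$ and $z\in\Omega$. In particular $Z_i\ge1$ and $\tau_{i,0}=0$ on $\Omega$.

Fix $z\in\Omega$ and write $L_{i,k}:=(B_k(A_i,z),k,0)$. By \eqref{eq:mixed},
\[
\rho(z)\le\sum_jQ_jD_j,\qquad Q_j:=\prod_i\sqrt{q_{i,j_i}}.
\]
Here $j$ runs over the vectors indexing nonempty blocks, and $D_j$ is the quantity of Lemma~\ref{lem:transfer} for $L_{1,j_1},\dots,L_{n,j_n}$. Since $Z_i\ge1$,
\begin{equation}\label{eq:q}
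\sqrt{q_{i,k}}\le2^{k/2}e^{-\tau_{i,k}}.
\end{equation}

We begin with \eqref{eq:m2}. For each $j$, take $U:=\lceil\max(\log t,\tau_{1,j_1},\dots,\tau_{n,j_n})\rceil$. Then $Q_j\le te^{1-U}$. This follows from $Q_j\le1$ if $U=\lceil\log t\rceil$, and from \eqref{eq:q} otherwise. Lemma~\ref{lem:transfer}(a) gives
\[
\rho(z)\le\sum_{U\ge\log t}te^{1-U}\sum_jJ_U(L_{1,j_1},\dots,L_{n,j_n};z),
\]
with $U$ running over integers. Proposition~\ref{prop:jac} now yields \eqref{eq:m2}.

For \eqref{eq:m1}, take instead $U:=\lceil\max(1,\tau_{1,j_1},\dots,\tau_{n,j_n})\rceil$. If $U\ge2$, choose $i$ with $\tau_{i,j_i}>U-1$, and note that $j_i\ge1$. There are two cases.
\begin{itemize}
\item Either $U=1$, or $U\ge2$ and $\tau_{i,j_i-1}\le1$. In the latter situation $Z_i\ge2^{j_i-1}e^{-2}$. In both, $Q_j\le Ce^{-U}$, and part (a) of the lemma gives
\[
Q_jD_j\le Ce^{-U}J_U(L_{1,j_1},\dots,L_{n,j_n};z).
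\]
\item Otherwise, $\ip{a'}z\in[1,U]$ for every $a'\in B_{j_i-1}(A_i,z)$. We use part (b) with $L'=L_{i,j_i-1}$ and $\eta=1$. Its factor $2^{-(j_i-1)/2}$ cancels the power of two in \eqref{eq:q}, so
\[
Q_jD_j\le CUe^{-U}\sum_{l=1}^nw_l\,J_U(L_{1,j_1},\dots,L',\dots,L_{n,j_n};z).
\]
Here $L'$ is in position $l$, $w_i=1$, and $w_l=\sqrt{q_{l,j_l}}$ for $l\ne i$.
\end{itemize}

We now sum over the vectors $j$ with a given $U$. In the second case, once $i$ and $l$ are fixed, the indices of the layers determine $j$, except for $j_l$ when $l\ne i$. The weight $w_l$ controls the sum over this free index. Indeed, let $k^*$ be the largest $k$ with $\tau_{l,k}\le U$. Then $Z_l\ge2^{k^*}e^{-2U}$, and so
\[
\sum_{k\le k^*}\sqrt{q_{l,k}}\le\sum_{k\le k^*}\min\big(1,\,2^{(k-k^*)/2}e^U\big)\le CU.
\]
Altogether,
\[
\rho(z)\le C\sum_{U\ge1}U^2e^{-U}\sum_{i_1,\dots,i_n\in[n]}\ \sum_{k\in\mathbb Z_{\ge0}^n}J_U(L_{i_1,k_1},\dots,L_{i_n,k_n};z).
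\]
By Proposition~\ref{prop:jac} for the supports $A_{i_1},\dots,A_{i_n}$, the innermost sum has integral at most $CU^nt^{n/2}(\log t)^{\hn}$. The series in $U$ converges, which proves \eqref{eq:m1}.
\end{proof}

\subsection{Supports with many zeros}

To match the upper bounds, we need an arrangement with many well-separated vertices at every level. Rapidly growing exponents are what produce order $\sqrt t$ in one variable \cite{JPSZ}. In the plane, we let one coordinate grow geometrically while the other decays.

\begin{theorem}\label{thm:lower}
Let $t\ge10n$. There is a set $A\subset\mathbb Z_{\ge0}^n$ of at most $t$ points, whose convex hull is an $n$-simplex, such that $E(A,\dots,A)\ge ct^{n/2}$ if $n$ is odd, and $E(A,\dots,A)\ge ct^{n/2}\log t$ if $n$ is even.
\end{theorem}

\begin{proof}
Let $N:=\lfloor(t-n-1)/n\rfloor$, so that $N\ge8$ and $N\ge ct$. In each of the $\hn$ coordinate planes $(1,2),(3,4),\dots$, place the chain
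\[
(4^l,4^{N-l}),\qquad 1\le l\le N.
\]
If $n$ is odd, place the chain $4^l$, $1\le l\le N$, on the last axis. Add the origin, and the point $2\cdot4^N$ on each axis. These $n+1$ points span a simplex containing all the others, and the resulting set $A$ has at most $t$ points.

We bound $\rho$ from below on many disjoint boxes. Let $k$ be a power of two with $2\le k\le N/4$. For each plane, choose integers $i,j$ with $1\le i\le N/2$ and $k\le j-i<2k$. If $n$ is odd, also choose an integer $h$ with $k\le h<2k$. Let $\Lambda$ be the diagonal matrix with entries $(4^{-j},4^{i-N})$ on each plane, and with $4^{-h}$ on the last axis when $n$ is odd. The box is $\Lambda[1,2]^n$, and its volume is $\det\Lambda$. Different choices, including different $k$, give disjoint boxes.

Let $z=\Lambda u$ with $u\in[1,2]^n$, so that $\ip az=\ip{\Lambda a}u$. The matrix $\Lambda$ maps the points of a planar chain to
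\[
(4^{l-j},4^{i-l}),
\]
and those of the last chain to $4^{l-h}$. Every point contributes at most $1$ to $Z$. The points of a planar chain with $l\notin[i,j]$ contribute at most $2\sum_{d\ge1}e^{-2\cdot4^d}\le1$ in total, and the same holds for the points of the last chain with $l>h$. Hence $Z\le Ck$.

Let $a_1,\dots,a_n$ be the points with $l=j$ and $l=i$ in each plane, followed by the point with $l=h$ if $n$ is odd. The matrix $G$ with columns $\Lambda a_1,\dots,\Lambda a_n$ is block diagonal. Its blocks are $\left(\begin{smallmatrix}1&\varepsilon\\ \varepsilon&1\end{smallmatrix}\right)$ with $\varepsilon=4^{i-j}\le1/16$, and a final entry $1$ if $n$ is odd. Thus $\det G\ge2^{-n}$, and the entries of $\mathbf 1^{\mathsf T}G^{-1}$ lie in $(0,1]$.

Let $a_0$ be any point of the first planar chain with $i<l<j$; for $n=1$, take any point of the chain with $l<h$. There are at least $k-1\ge k/2$ choices. For each of them, $\Lambda a_0$ has nonnegative coordinates with sum at most $1/2$, so
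\[
\det\Lambda\cdot[a_0,\dots,a_n]=\det\big(G-\Lambda a_0\mathbf 1^{\mathsf T}\big)
=\det G\,\big(1-\mathbf 1^{\mathsf T}G^{-1}\Lambda a_0\big)\ge2^{-n-1}.
\]
Each of the points $a_0,\dots,a_n$ has $\ip az\le4$, and hence $p(a)\ge c/k$. Keeping only these terms of \eqref{eq:unmixed} gives
\[
\rho(z)^2\ge c\,k\cdot k^{-n-1}(\det\Lambda)^{-2}.
\]
So the integral of $\rho$ over the box is at least $ck^{-n/2}$.

It remains to count boxes. Each plane offers at least $Nk/3$ pairs $(i,j)$. For even $n$, each $k$ therefore contributes at least $c(Nk)^{n/2}k^{-n/2}=cN^{n/2}$, and there are $\lfloor\log_2(N/4)\rfloor\ge c\log t$ values of $k$. For odd $n$, each $k$ contributes at least $c(Nk)^{(n-1)/2}\,k\cdot k^{-n/2}=cN^{(n-1)/2}\sqrt k$, and the largest $k$ exceeds $N/8$. The claim follows from \eqref{eq:rice}.
\end{proof}

With different supports, every pair of variables contributes its own logarithm.

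\begin{corollary}\label{cor:lower}
Let $t\ge10n$. There are supports $A_1,\dots,A_n\subset\mathbb Z_{\ge0}^n$, each of at most $t$ points, with $V_0=3^{\hn}2^{n-2\hn}\le2^n$ and
\[
E(A_1,\dots,A_n)\ge ct^{n/2}(\log t)^{\hn}.
\]
\end{corollary}

\begin{proof}
For each $i\le\hn$, give equations $2i-1$ and $2i$ the planar support of Theorem~\ref{thm:lower}, in the variables $x_{2i-1},x_{2i}$. If $n$ is odd, give the last equation the one-dimensional support of that theorem, in $x_n$. These subsystems are independent and use disjoint variables, so their expected numbers of nondegenerate zeros multiply. The Minkowski sum is a product of $\hn$ triangles and, for odd $n$, one segment.
\end{proof}

\section*{Conclusion}

Two questions about mixed systems remain. When the sizes $t_i$ are far apart, \eqref{eq:m2} gives the correct power of each of them, but we have not determined the power of the logarithm. We also do not know the optimal dependence on $V_0$ in Theorem~\ref{thm:mixed}. Throughout, we have treated $n$ as fixed, and the growth of the constants with $n$ deserves separate study.

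\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
\emph{Extremal orders.} A support with one point gives no zeros. The unmixed estimate is therefore Theorem~\ref{thm:unmixed} together with Theorem~\ref{thm:lower}. The mixed estimate is \eqref{eq:m1} with $V_0\le2^n$, together with Corollary~\ref{cor:lower}.

\emph{The conjecture.} The supports of Corollary~\ref{cor:lower} satisfy $\sqrt{t_1\cdots t_n}\le t^{n/2}$, and their $V_0$ does not depend on $t$. So \eqref{eq:conj} would force $\kappa(n,V_0)\ge c(\log t)^{\hn}$ for all large $t$, which is impossible for $n\ge2$. For even $n$, the same argument applies to the unmixed systems of Theorem~\ref{thm:lower}, which have $V_0=n+1$. For odd $n$, Theorem~\ref{thm:unmixed} is the unmixed case of \eqref{eq:conj}, with $\kappa$ depending on $n$ alone.
\end{proof}

\end{document}
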